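\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\bff}{\mathbf f}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfv}{\mathbf v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakH}{\mathfrak H}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bksl}{\backslash}
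\newcommand{\wtd}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\rmd}{\mathrm d}
\newcommand{\nr}{\mathrm n}
\newcommand{\As}{\mathrm{As}^+}
\newcommand{\test}{\varphi^\star}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\pMX}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sw}{sw}

\title[The Petersson norm of Yoshida lifts]{The Petersson norm of Yoshida lifts\\ and Asai's Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Hsieh and Namikawa for the Petersson norm of a vector-valued Yoshida lift, and we correct its elementary factor. The local integrals in the Rallis inner product formula are identified with the Euler factors of Asai's Dirichlet series at the finite places and with a Gaussian moment at the infinite place.
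\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Congruences between Yoshida lifts and other Siegel modular forms are related to $L$-values through the Petersson norm of the lift. These lifts were introduced in \cite{Yos80} and extended to vector-valued weights in \cite{BSP97}. Their input is a pair of elliptic newforms (type (I)) or a Hilbert newform over a real quadratic field (type (II)). Hsieh and Namikawa \cite{HN18} expressed the norm, for both types, by a special value of the Asai $L$-function. The purpose of this paper is to give a simpler proof of their theorem, under the same hypotheses.

We first fix the data. Let $F$ be $\Q\oplus\Q$ or a real quadratic field, with discriminant $\Delta_F$ and non-trivial automorphism $c$. Let $\pi$ be the representation of $\PGL_2(\A_F)$ generated by a holomorphic cuspidal newform of weight $(2k_1+2,2k_2+2)$, where $k_1\geq k_2\geq0$. We assume throughout that
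\[\pi\not\simeq\pi^c,\]
and that the conductor $\frakN$ of $\pi$ is square-free, prime to $\Delta_F$, and divisible by a product $N^-$ of an odd number of rational primes split in $F$. Write $\frakN\cap\Z=N\Z$ and $N_F=N\Delta_F$. Let $\bff$ be the corresponding newform on the totally definite quaternion algebra over $F$ of discriminant $N^-\cO_F$, stabilized to level $N\cO_F$ if $\frakN\neq N\cO_F$. Its Yoshida lift $\theta^*_\bff$ is a Siegel modular form of genus two, level $\Gamma_0^{(2)}(N_F)$ and weight $\mathrm{Sym}^{2k_2}\ot\det^{k_1-k_2+2}$. These objects are recalled in \S\ref{S:Yoshida}.

For $p\mid N$, let $\e_p$ be the Atkin--Lehner eigenvalue of $\bff$ at $p$. Put $r_{F,2}=1$ if $\Delta_F$ is even and $r_{F,2}=0$ otherwise. A \emph{genus character} is a character of order at most two of the narrow class group of $F$. Their number $g_F$ is $1$ for $F=\Q\oplus\Q$, and is $2^{r_F-1}$ for a field with $r_F$ ramified primes. If $\pi^c\simeq\pi\ot\chi$ for a genus character $\chi$, let $\delta=\pm1$ be the sign in the relation $\bff^c=\delta\cdot(\chi\circ\nr)\bff$, where $\nr$ is the reduced norm. Otherwise put $\delta=0$. In particular $\delta=0$ if $F=\Q\oplus\Q$, if $k_1\neq k_2$, or if $r_F=1$.

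\begin{thma}[Theorem \ref{T:main}]
With $L(s,\As(\pi))$ the complete Asai $L$-function,
\[
\frac{\pair{\theta^*_\bff}{\theta^*_\bff}_{\frakH_2}}{\pair{\bff}{\bff}_R}
=(1+\delta)\,\frac{2^{4r_{F,2}-2k_1-3}N}{g_F}\,L(1,\As(\pi))
\prod_{p\mid N}(1+\e_p)\prod_{p\mid\Delta_F}(1+p^{-1}).
\]
\end{thma}

\begin{Remark}\label{R:constant}
Theorem A is \cite[Theorem A and Theorem 5.7]{HN18} with a corrected elementary factor. The right-hand side printed there must be multiplied by
\[16(2k_1+1)(2k_2+1)\ \text{ in type (I)},\qquad 32(1+\delta)(2k_1+1)(2k_2+1)\ \text{ in type (II)}.\]
The origin of each of these factors is located in \S\ref{SS:compare}. All references to \cite{HN18} are to the arXiv version.
\end{Remark}

Since $L(1,\As(\pi))\neq0$, we obtain a criterion for non-vanishing.

\begin{corb}
The lift $\theta^*_\bff$ is non-zero if and only if $\e_p=1$ for all $p\mid N$ and $\delta\neq-1$.
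\end{corb}

The condition on $\delta$ is absent from \cite[Corollary B]{HN18}. We show that $\delta\neq0$ can occur, but we do not express its sign by local invariants.

Like \cite{HN18}, we start from the Rallis inner product formula \cite{GQT14}. The main work in \cite{HN18} is the evaluation of the local integrals. It is done case by case, with tables of double cosets, Macdonald's formula, a factorization by computer, and multiple binomial sums. We replace it by two observations.
\begin{enumerate}
\item[(i)] At a finite place, the matrix coefficient of the Weil representation is $[L:L\cap hL]^{-2}$ for a quaternary lattice $L$. If $h$ is represented by a primitive quaternion, this index is its reduced norm. The local integral is therefore the series $\sum_mT(p^m)p^{-2m}$ of Brandt operators, up to the removal of imprimitive elements. This holds whether $p$ is split, inert or ramified, and whether or not it divides the level.
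\item[(ii)] At the infinite place, Schur orthogonality lets us keep a single coefficient of the test function. That coefficient is a product of two powers, and its norm is a Gaussian moment.
\end{enumerate}
We also work with isometry groups, which avoids the comparison of Tamagawa measures.

\begin{Remark}
We comment on earlier work.
\begin{enumerate}
\item[(i)] For type (I), a formula for the norm was obtained by the Rankin--Selberg method in \cite[Corollary 8.8]{BDSP12}, and an explicit one was conjectured in \cite[Conjecture 5.19]{AK13}. The method of \cite{HN18} was carried over to imaginary quadratic fields in \cite{Nam18}.
\item[(ii)] For the root lattices $D_4$ and $A_4$, the expression of $[L:L\cap hL]$ by quaternion norms is known from the theory of coincidence site lattices \cite{Baa97,BGHZ08}. Lemma \ref{L:index} is a local version for hereditary orders.
\item[(iii)] Reading a doubling integral as a Dirichlet series of Hecke operators is classical; see \cite{Boc85}. For the passage from quaternary lattices to Hilbert modular forms and Asai factors at good primes, see \cite{AFI22}. Our extension of forms from $\SO(V)$ to $\mathrm O(V)$ is the one used in \cite[\S5.1]{HN18}.
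\end{enumerate}
\end{Remark}

Sections \ref{S:notation} and \ref{S:Asai} collect notation and facts on Asai $L$-functions, and \S\ref{S:Yoshida} recalls the lift. In \S\ref{S:Rallis} we deduce Theorem A from three local statements, which are proved in \S\ref{S:local}. No result of \cite{HN18} is used in the proof.

\section{Notation and definitions}\label{S:notation}

\subsection{Basic notation}
We write $\A$ for the adeles of $\Q$ and $[G]=G(\Q)\bksl G(\A)$. Put $\zeta_p(s)=(1-p^{-s})^{-1}$, $\zeta(s)=\prod_p\zeta_p(s)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. A superscript $S$ removes the factors at the places in $S$. The additive character of $\A/\Q$ is the one equal to $e^{2\pi ix}$ on $\R$. Groups act on automorphic forms by right translation.

\subsection{Polynomial representations}
The group $\GL_2(\C)$ acts on the space $\C[X,Y]_n$ of forms of degree $n$ by $Q\mapsto Q((X,Y)g)$. We use the Hermitian product $(\ ,\ )$ for which the monomials are orthogonal and $\|X^iY^{n-i}\|^2=\binom ni^{-1}$. It is $\mathrm U(2)$-invariant, and
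\begin{equation}\label{E:power}
\|(aX+bY)^n\|^2=(|a|^2+|b|^2)^n.
\end{equation}
We also use the $\SL_2$-invariant bilinear pairing whose non-zero values on monomials are $\pair{X^iY^{n-i}}{X^{n-i}Y^i}=(-1)^i\binom ni^{-1}$. Put
\[\cW=\C[X_1,Y_1]_{2k_1}\ot\C[X_2,Y_2]_{2k_2},\qquad d=\dim\cW,\qquad \bfv=X_1^{2k_1}X_2^{2k_2}.\]
Let $\tau$ be the representation of $\PGL_2(\C)^2$ on $\cW$, obtained by twisting the two factors by $\det^{-k_1}$ and $\det^{-k_2}$. If $k_1=k_2$, let $\sw$ be the exchange of the two factors. Let $(\rho,\cL)$ be $\C[X,Y]_{2k_2}\ot\det^{k_1-k_2+2}$.

\subsection{Siegel modular forms}
Let $\Theta:\frakH_2\to\cL$ be a cusp form of weight $\rho$ and level $\Gamma_0^{(2)}(M)$, with a quadratic character. Its Petersson norm is
\[\pair\Theta\Theta_{\frakH_2}=\int_{\Gamma_0^{(2)}(M)\bksl\frakH_2}\|\rho(Y^{1/2})\Theta(X+iY)\|^2\,\frac{\rmd X\,\rmd Y}{(\det Y)^3}.\]
For $k_2=0$ the integrand is $|\Theta|^2(\det Y)^{k_1+2}$. For $k_2>0$ the operator $\rho(Y^{1/2})$ is needed for invariance, and this is the norm that enters the proof in \cite{HN18}.

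Let $\Theta_\A$ be the associated function on $[\Sp_4]$, and give $[\Sp_4]$ volume one. The volume of $\Sp_4(\Z)\bksl\frakH_2$ is $2\pi^{-3}\zeta(2)\zeta(4)$ \cite[Theorem 11]{Sie43}. Strong approximation and the usual formula for the index of $\Gamma_0^{(2)}(M)$ give
\begin{equation}\label{E:classical}
\pair\Theta\Theta_{\frakH_2}=\frac{2\zeta(2)\zeta(4)}{\pi^3}\,M^3\prod_{p\mid M}\frac{\zeta_p(1)}{\zeta_p(4)}\cdot\int_{[\Sp_4]}\|\Theta_\A(g)\|^2\,\rmd g.
\end{equation}

\section{Asai $L$-functions}\label{S:Asai}

We write $L(s,\As(\pi))=\prod_vL_v(s)$, where $v$ runs over the places of $\Q$ and
\[L_\infty(s)=\Gamma_\C(s+k_1+k_2+1)\Gamma_\C(s+k_1-k_2).\]
For a prime $\frakp\nmid\frakN$ of norm $q$, let $\alpha_\frakp^{\pm1}$ be the Satake parameters of $\pi_\frakp$. They satisfy $|\alpha_\frakp^{\pm1}|<q^{1/2}$. The Hecke eigenvalues are multiplicative and are given by
\[\sum_{m\geq0}\lambda(\frakp^m)t^m=(1-q^{1/2}\alpha_\frakp t)^{-1}(1-q^{1/2}\alpha_\frakp^{-1}t)^{-1}.\]
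For $p\nmid N$, the factor $L_p(s)$ is the product of $(1-xp^{-s})^{-1}$ over the numbers $x$ in the list
\[\alpha_\frakp^{\pm1}\alpha_{\frakp^c}^{\pm1}\ \ (p\text{ split}),\qquad \alpha_\frakp^{\pm1},\,1,\,-1\ \ (p\text{ inert}),\qquad \alpha_\frakp^{\pm2},\,1\ \ (p\text{ ramified}).\]
The classical Euler product of Rankin and Asai \cite{Asa77} reads $\sum_m\lambda(p^m\cO_F)p^{-m(s+1)}=L_p(s)/\zeta_p(2s)$. In particular,
\begin{equation}\label{E:Asai}
\sum_{m\geq0}\lambda(p^m\cO_F)\,p^{-2m}=\frac{L_p(1)}{\zeta_p(2)}\qquad(p\nmid N).
\end{equation}

For $\frakp\mid\frakN$, the component $\pi_\frakp$ is the Steinberg representation twisted by $\mu_\frakp^{\ord_\frakp\det}$, with $\mu_\frakp=\pm1$. Let $\cP$ be the set of primes $p=\frakp\frakp^c$ with $\frakp\nmid\frakN$ and $\frakp^c\mid\frakN$. For $p\mid N$ we have
\begin{equation}\label{E:badL}
L_p(1)^{-1}=\begin{cases}
(1-\mu_\frakp\mu_{\frakp^c}p^{-1})(1-\mu_\frakp\mu_{\frakp^c}p^{-2})&p\text{ split},\ p\notin\cP,\\
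(1+\mu_\frakp p^{-1})(1-\mu_\frakp p^{-2})&p\text{ inert},\\
1-\mu_{\frakp^c}\lambda(\frakp)p^{-2}+p^{-3}&p\in\cP.
\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 4.3]{GS15}}]\label{T:Asai}
If $\pi\not\simeq\pi^c$, then $L(s,\As(\pi))$ is holomorphic and non-zero at $s=1$.
\end{thm}

For $F=\Q\oplus\Q$ this is the familiar property of the Rankin--Selberg convolution of two distinct newforms.

\section{Yoshida lifts}\label{S:Yoshida}

We follow the normalizations of \cite[\S3]{HN17} and \cite[\S4]{HN18}.

\subsection{Groups and lattices}\label{SS:groups}
Let $D_0$ be the definite quaternion algebra over $\Q$ of discriminant $N^-$, with main involution $*$. Let $R_0\subset D_0$ be an Eichler order of level $N/N^-$. For $p\nmid N^-$ we identify $R_{0,p}$ with the matrices in $\mathrm M_2(\Z_p)$ whose lower left entry is divisible by $N$. Put
\[D=D_0\ot F,\qquad R=R_0\ot\cO_F,\qquad V=\{x\in D\mid x^*=x^c\},\qquad L=R\cap V.\]
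The reduced norm $\nr$ is a positive definite quadratic form on $V$, with bilinear form $\nr(x+y)-\nr(x)-\nr(y)$.

Let $G$ be the group over $\Q$ of elements $a\in D^\times$ with $\nr(a)\in\mathbb G_m$. The action $x\mapsto ax(a^c)^{-1}$ identifies $G/\mathbb G_m$ with $H:=\SO(V)$. At a split place, $V_v$ is identified with $D_{0,v}$ by either projection, and $(a_1,a_2)$ acts by $x\mapsto a_1xa_2^{-1}$.

Let $\ol H=D^\times/F^\times$, viewed as a group over $\Q$. The natural map $H\to\ol H$ has kernel $\{\pm1\}$. Let $\ol\cU$ be the image of $D_\infty^\times\widehat R^\times$ in $\ol H(\A)$, and let $\cU=H(\R)\prod_p\cU_p$ be its inverse image in $H(\A)$. Then $\cU_p$ preserves $L_p$. We normalize the Haar measures on $H(\A)$ and $\ol H(\A)$ by
\[\vol(\cU)=\vol(\ol\cU)=1.\]

\subsection{The form $\bff$}
Identify $D_{0,\infty}$ with the algebra $\mathbb H$ of matrices $\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$, so that $D_\infty^\times$ acts on $\cW$ through $\tau$. Let $\pi^D$ be the Jacquet--Langlands transfer of $\pi$. Let $\bff^\circ:\ol H(\Q)\bksl\ol H(\A)\to\cW$ be its newform. Thus the coordinates of $\bff^\circ$ lie in $\pi^D$, they are new vectors at all finite places, and $\bff^\circ(ak)=\tau(k)^{-1}\bff^\circ(a)$ for $k\in D_\infty^\times$.

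For $p\mid N$, let $\eta_p$ be a generator of norm $p$ of the radical of $R_{0,p}$. If $p\nmid N^-$, we take $\eta_p=\left(\begin{smallmatrix}0&1\\-p&0\end{smallmatrix}\right)$. Let $\eta_\frakp\in D_\frakp^\times$, for $\frakp\mid p$, be its components. If $\frakp\mid\frakN$, then $\eta_\frakp\bff^\circ=\e_\frakp\bff^\circ$, where $\e_\frakp=\mu_\frakp$ for $\frakp\mid N^-$ and $\e_\frakp=-\mu_\frakp$ otherwise. For $p=\frakp\frakp^c\in\cP$, put $\e_\frakp:=\e_{\frakp^c}$. Define
\[\bff=\prod_{p\in\cP}(1+\e_\frakp\eta_\frakp)\,\bff^\circ,\qquad \pair\bff\bff_R=\int_{[\ol H]}\|\bff(a)\|^2\,\rmd a.\]
This form is denoted by $\bff^\dagger$ in \cite{HN18}. It is invariant under $\widehat R^\times$, and $\eta_p\bff=\e_p\bff$ with $\e_p=\prod_{\frakp\mid p}\e_\frakp$. Note that $\e_p=1$ for $p\in\cP$. We regard $\bff$ also as a function on $[H]$.

If $k_1=k_2$, put $\bff^c(a)=\sw\bff(a^c)$. A cuspidal representation with a non-trivial self-twist is dihedral \cite{LL79} and has no special component. Hence $\pi$ has no self-twist, and there is at most one genus character $\chi$ with $\pi^c\simeq\pi\ot\chi$. If there is one, then $k_1=k_2$ and $\cP=\emptyset$, and the uniqueness of newforms gives
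\[\bff^c=\delta\cdot(\chi\circ\nr)\,\bff.\]
Here $\delta=\pm1$, because $c^2=1$ and $\chi^c=\chi$. In all other cases we put $\delta=0$.

\begin{lm}\label{L:genus}
We have
\[\int_{[H]}\|\bff\|^2=\frac{\pair\bff\bff_R}{2g_F},\qquad\text{and}\qquad\int_{[H]}(\bff^c,\bff)=\delta\int_{[H]}\|\bff\|^2\quad\text{if }k_1=k_2.\]
\end{lm}

\begin{proof}
Regard $\mathcal X=H(\A)/\cU$ as a subset of $\ol H(\A)/\ol\cU$. The reduced norm maps $D^\times$ onto the totally positive elements of $F^\times$, and $\widehat R^\times$ onto $\widehat\cO_F^\times$. Hence $\ol H(\Q)\mathcal X$ is the set on which $\chi\circ\nr=1$ for all genus characters $\chi$.

Suppose that $\gamma\in D^\times$ carries a point of $\mathcal X$ into $\mathcal X$. Then $\mathrm N_{F/\Q}\nr(\gamma)$ is positive and has even valuation at every prime, so it is a square. By Hilbert's Theorem 90, $\nr(\gamma)\in\Q^\times F^{\times2}$, that is, $\gamma$ comes from $H(\Q)$. Thus the $H(\Q)$-orbits in $\mathcal X$ correspond to the $\ol H(\Q)$-orbits in $\ol H(\Q)\mathcal X$, and the stabilizers in $H(\Q)$ are twice as large. For every function $\Phi$ on $[\ol H]/\ol\cU$ it follows that
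\[\int_{[H]}\Phi=\frac1{2g_F}\sum_\chi\int_{[\ol H]}\Phi\cdot(\chi\circ\nr).\]
For $\Phi=\|\bff\|^2$ only $\chi=1$ contributes, since $\pi$ has no self-twist. For $\Phi=(\bff^c,\bff)$ all terms vanish if $\delta=0$. If $\delta\neq0$, then $\bff^c=\delta\bff$ on $[H]$.
\end{proof}

\subsection{The test function and the lift}
Let $\omega$ be the Weil representation of $\mathrm O(V)(\A)\times\Sp_4(\A)$ on the Schwartz functions on $V_\A^2$. Here $\omega(h)\varphi(x)=\varphi(h^{-1}x)$ for $h\in\mathrm O(V)(\A)$. We use the inner product given by the self-dual measure, and we put $\theta(h,g;\varphi)=\sum_{x\in V^2}\omega(h,g)\varphi(x)$.

Let $\test_p$ be the characteristic function of $L_p^2$. For $x\in\mathbb H$ put $\ell_j(x)=(X_1,Y_1)\,x\,{}^{\rm t}(-Y_j,X_j)$, and define
\[\test_\infty(x_1,x_2)=\ell_1(x_2x_1^*)^{k_1-k_2}\bigl(\ell_2(x_1)X+\ell_2(x_2)Y\bigr)^{2k_2}e^{-2\pi(\nr(x_1)+\nr(x_2))}\in\cW\ot\cL.\]
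Multiplying out gives the function of \cite[\S4.5]{HN18}. It is clear from this expression that
\begin{equation}\label{E:equiv}
\omega(k)\test_\infty=\tau(k)^{-1}\test_\infty\qquad(k\in H(\R)).
\end{equation}
With $\test=\bigotimes_v\test_v$, put
\[\theta_\bff(g)=\int_{[H]}\pair{\theta(h,g;\test)}{\bff(h)}\,\rmd h\in\cL\qquad(g\in\Sp_4(\A)).\]
By the construction in \cite[\S3.7]{HN17}, this is the adelic form of a holomorphic Siegel modular form $\theta^*_\bff$ of weight $\rho$ and level $\Gamma_0^{(2)}(N_F)$, with the quadratic character of $F$. This is the \emph{Yoshida lift}. It is cuspidal by Lemma \ref{L:irred} below and the tower property.

\section{The Rallis inner product formula for Yoshida lifts}\label{S:Rallis}

\subsection{The Rallis inner product formula}
Put $\wtd H=\mathrm O(V)$. For an automorphic form $\xi$ on $[\wtd H]$, put $\theta(\phi,\xi)(g)=\int_{[\wtd H]}\theta(h,g;\phi)\xi(h)\,\rmd h$.

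\begin{thm}[Gan--Qiu--Takeda]\label{T:Rallis}
Let $\Sigma$ be an irreducible automorphic representation of $\wtd H(\A)$ whose theta lifts to $\Sp_0$ and $\Sp_2=\SL_2$ vanish. Let $\xi\in\Sigma$ and $\phi$ be factorizable. Let $S\ni\infty$ be a finite set of places outside which all data are unramified and the maximal compact subgroups have volume one. Suppose that the standard $L$-function $L^S(s,\Sigma)$ is holomorphic at $s=1$. Then
\[\int_{[\Sp_4]}|\theta(\phi,\xi)|^2\,\rmd g=\frac{L^S(1,\Sigma)}{\zeta^S(2)\zeta^S(4)}\int_{\wtd H(\Q_S)}(\omega(h)\phi,\phi)\,(h\xi,\xi)\,\rmd h,\]
provided that the last integral converges absolutely.
\end{thm}

This is \cite[Theorem 11.3]{GQT14} for $n=m=4$, $r=2$ and $\epsilon_0=-1$, with the doubling integral unfolded and its unramified factors evaluated; compare \cite[\S7]{GI11}. The product $(h\xi,\xi)$ is that of $L^2([\wtd H])$. Both sides are quadratic in the Haar measure of $\wtd H(\A)$, so any choice of it is allowed.

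\subsection{Passage to $\mathrm O(V)$}
Let $\bft\in\wtd H(\Q)$ be the map $x\mapsto x^*$. It has determinant $-1$, preserves $L$, and satisfies $\bft h\bft=h^c$. Put $\wtd\cU_p=\cU_p\{1,\bft\}$ and $\wtd\cU=\prod_p\wtd\cU_p$. Give $\wtd\cU_p$ and $H(\R)$ volume one. The inclusion of $H$ then induces a measure-preserving bijection
\begin{equation}\label{E:bij}
[H]\big/\textstyle\prod_p\cU_p\longrightarrow[\wtd H]/\wtd\cU,
\end{equation}
because $\wtd H(\A)/\wtd\cU$ consists of two copies of $H(\A)/\prod_p\cU_p$, exchanged by $\bft\in\wtd H(\Q)$.

Let $\phi=(\test,\bfv)$ be the coefficient of $\bfv$ in $\test$, and put $\xi=\pair\bfv\bff$. In the coordinates $(z_j,w_j)$ of $x_j$ we have
\begin{equation}\label{E:phi}
\phi_\infty=(z_1w_2-z_2w_1)^{k_1-k_2}(w_1X+w_2Y)^{2k_2}e^{-2\pi(\nr(x_1)+\nr(x_2))}.
\end{equation}
The function $\phi$ takes values in $\cL$. We shall apply Theorem \ref{T:Rallis} to its coordinates in an orthonormal basis and add the results.

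Let $\wtd\xi$ be the function on $[\wtd H]/\wtd\cU$ which corresponds under \eqref{E:bij} to
\[\xi\quad\text{if }k_1>k_2,\qquad\tfrac12(\xi+\xi^c)\quad\text{if }k_1=k_2,\qquad\text{where }\xi^c(h)=\xi(h^c).\]
By \eqref{E:equiv} and Schur orthogonality on $H(\R)$, we have $\theta_\bff(g)=d\int_{[H]}\theta(h,g;\phi)\xi(h)\,\rmd h$. If $k_1=k_2$, then $\phi$ is invariant under $\bft$ by \eqref{E:phi}, so $\xi$ and $\xi^c$ give the same integral. In both cases, therefore,
\begin{equation}\label{E:scalar}
\theta_\bff=d\cdot\theta(\phi,\wtd\xi).
\end{equation}

\begin{lm}\label{L:irred}
If $\wtd\xi\neq0$, it is a factorizable vector in an irreducible representation $\Sigma$. The theta lifts of $\Sigma$ to $\Sp_0$ and $\Sp_2$ vanish, and $L^S(s,\Sigma)=L^S(s,\As(\pi))$.
\end{lm}

\begin{proof}
The form $\xi$ is a pure tensor $\bigotimes\xi_v$ in $\pi^D$. Let $I_v=\pi_v^D\oplus\bft\pi_v^D$ be the unitary representation induced from $H(\Q_v)$ to $\wtd H(\Q_v)$. Put $\wtd\xi_v=\xi_v+\bft\xi_v$, except that $\wtd\xi_\infty=\xi_\infty$ if $k_1>k_2$. An element of $\bigotimes'I_v$ is a function $\Phi:\wtd H(\A)\to\pi^D$. The map sending $\Phi$ to the form $h\mapsto\Phi(h)(1)+\Phi(\bft h)(1)$ on $[\wtd H]$ is equivariant, and it takes $\bigotimes\wtd\xi_v$ to a non-zero multiple of $\wtd\xi$. So it suffices to see that each $\wtd\xi_v$ generates an irreducible representation.

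If $p\notin\cP$, the units of $R_p$ of norm one fix only a line in $\pi_p^D$. Hence $\wtd\xi_p$ spans the $\wtd\cU_p$-invariants of $I_p$, and by unitarity it generates an irreducible representation. If $p\in\cP$, then $\pi_p^D$ is irreducible on $H(\Q_p)$, because the Steinberg representation is irreducible on $\SL_2$. It is not isomorphic to its conjugate, because only one of its two factors is spherical. Hence $I_p$ is irreducible. Likewise $I_\infty$ is irreducible if $k_1>k_2$. If $k_1=k_2$, then $\wtd\xi_\infty$ lies in the irreducible subspace $\{u+\bft\sw(u)\mid u\in\cW\}$.

At $p\nmid N_F$ the Satake parameter of $\Sigma$ is the Asai parameter listed in \S\ref{S:Asai}. If $\Sigma$ had a non-zero lift to $\Sp_0$ or $\Sp_2$, the unramified theta correspondence \cite{Ral82} would force this parameter to have the eigenvalue $1$ at almost all split $p$. This means that $\pi_\frakp\simeq\pi_{\frakp^c}$. At an inert prime, an unramified representation is isomorphic to its conjugate. Strong multiplicity one would then give $\pi\simeq\pi^c$.
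\end{proof}

\subsection{Reduction to local quantities}
For $m\geq0$, let $C(p^m)$ be the Hecke operator given by the sum of the cosets $h\in H(\Q_p)/\cU_p$ with $[L_p:L_p\cap hL_p]=p^m$. Proposition \ref{P:finite} will show that $\bff$ is an eigenvector of each $C(p^m)$ and that the local integrals converge absolutely. Define $\mathcal Z_p$ by
\[\sum_{m\geq0}p^{-2m}\,C(p^m)\bff=\mathcal Z_p\cdot\bff.\]

\begin{prop}\label{P:reduction}
For every sufficiently large finite set $S$,
\[\int_{[\Sp_4]}\|\theta_\bff\|^2\,\rmd g=(1+\delta)\,\frac{\pair\bff\bff_R}{2g_F}\,\|\phi\|^2\,\frac{L^S(1,\As(\pi))}{\zeta^S(2)\zeta^S(4)}\prod_{p\in S}\mathcal Z_p.\]
\end{prop}

\begin{proof}
If $k_1=k_2$, then $\xi^c=\pair\bfv{\bff^c}$. Schur orthogonality and Lemma \ref{L:genus} give
\begin{equation}\label{E:xinorm}
\|\wtd\xi\|^2=\frac1d\cdot\frac{\pair\bff\bff_R}{2g_F}\cdot\begin{cases}1&k_1>k_2,\\(1+\delta)/2&k_1=k_2.\end{cases}
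\end{equation}
If $\delta=-1$, both sides of the proposition vanish by \eqref{E:scalar}. Otherwise Theorem \ref{T:Rallis} applies to $\wtd\xi$, by Lemma \ref{L:irred} and Theorem \ref{T:Asai}.

At a finite place we have $\wtd H(\Q_p)/\wtd\cU_p=H(\Q_p)/\cU_p$ and
\[(\omega(h)\phi_p,\phi_p)=\vol(L_p\cap hL_p)^2=\|\phi_p\|^2\,[L_p:L_p\cap hL_p]^{-2}.\]
The operators $C(p^m)$ commute with $c$, so they have the same eigenvalues on $\wtd\xi$ as on $\bff$. Hence the integration over $\wtd H(\Q_p)$ contributes the factor $\|\phi_p\|^2\mathcal Z_p$.

For $k\in H(\R)$, we have $\omega(k)\phi_\infty=(\test_\infty,\tau(k)\bfv)$ and $k\xi=\pair{\tau(k)\bfv}\bff$. Schur's lemma gives $(\omega(k)\phi_\infty,\phi_\infty)=\|\phi_\infty\|^2\,\ol{(\tau(k)\bfv,\bfv)}$, and hence
\[\int_{H(\R)}(\omega(k)\phi_\infty,\phi_\infty)\,k\wtd\xi\,\rmd k=\frac{\|\phi_\infty\|^2}d\,\wtd\xi.\]
If $k_1=k_2$, the other component of $\wtd H(\R)$ contributes the same amount, since $\bft_\infty$ fixes $\phi_\infty$ and $\wtd\xi$. If $k_1>k_2$, it contributes nothing, since $\bft_\infty\wtd\xi$ and $\wtd\xi$ have different $H(\R)$-types.

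By \eqref{E:xinorm}, the integral over $\wtd H(\Q_S)$ is in both cases
\[\frac{1+\delta}{d^2}\cdot\frac{\pair\bff\bff_R}{2g_F}\,\|\phi\|^2\prod_{p\in S}\mathcal Z_p.\]
The factor $d^2$ cancels against the one coming from \eqref{E:scalar}.
\end{proof}

\subsection{The Petersson norm}

\begin{thm}\label{T:main}
We have
\[
\frac{\pair{\theta^*_\bff}{\theta^*_\bff}_{\frakH_2}}{\pair{\bff}{\bff}_R}
=(1+\delta)\,\frac{2^{4r_{F,2}-2k_1-3}N}{g_F}\,L(1,\As(\pi))
\prod_{p\mid N}(1+\e_p)\prod_{p\mid\Delta_F}(1+p^{-1}).
\]
\end{thm}

\begin{proof}
Proposition \ref{P:infinite} and Lemma \ref{L:disc} give
\[\|\phi\|^2=2^{-2k_1-3}\pi^3L_\infty(1)\cdot\frac{2^{4r_{F,2}}}{N^2\Delta_F^3}.\]
Proposition \ref{P:finite} gives
\[\frac{L^S(1,\As(\pi))}{\zeta^S(2)\zeta^S(4)}\prod_{p\in S}\mathcal Z_p
=\frac{L(1,\As(\pi))}{L_\infty(1)\zeta(2)\zeta(4)}\prod_{p\mid N_F}\frac{\zeta_p(4)}{\zeta_p(1)}\prod_{p\mid N}(1+\e_p)\prod_{p\mid\Delta_F}(1+p^{-1}).\]
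Substitute these in Proposition \ref{P:reduction}, and apply \eqref{E:classical} with $M=N\Delta_F$.
\end{proof}

\subsection{Comparison with the formula of Hsieh and Namikawa}\label{SS:compare}
This subsection is not part of the proof. Our values at the finite places agree with those of \cite[\S\S6.3--6.4]{HN18}. The factors in Remark \ref{R:constant} arise as follows.

\begin{enumerate}
\item[(i)] \emph{The factor $16$.} The Rallis formula requires the self-dual measure, as specified in \cite[\S4.3]{HN18}. On $\mathbb H$ this is $4$ times the Lebesgue measure, but \cite[Proposition 6.2]{HN18} integrates over $\mathbb H^2$ with the Lebesgue measure. As a check, for the Hurwitz order both the Lebesgue covolume and $\prod_p\vol(L_p)$ are $1/2$, whereas $V_\A/V$ must have volume one.
\item[(ii)] \emph{The factor $d=(2k_1+1)(2k_2+1)$.} The statement of \cite[Proposition 5.4]{HN18} has $d^2$ in the denominator, but its proof gives $d$. There the Rallis formula contributes $1/d$, each integral $\mathcal Z_{I,J}$ contributes $1/d$, and the sum over $I$ contributes $d$.
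\item[(iii)] \emph{The factor $2(1+\delta)$ in type (II).} The lift to $\GSp_4(\A)$ in \cite[\S4.6]{HN18} is extended by zero from a subgroup of index two. On that subgroup it consists of $g_F$ classical forms, one for each genus, and their norms need not be equal. The proof of \cite[Theorem 5.7]{HN18} computes the adelic norm as though all of $[\mathrm{PGSp}_4]$ were described by the single form $\theta^*_\bff$.
\end{enumerate}

The case $\delta\neq0$ does occur under the hypotheses of the theorem. The narrow class group of $F=\Q(\sqrt{145})$ is cyclic of order four. Let $\beta$ be a faithful character of it, so that $\beta^c=\beta^{-1}$ and $\chi=\beta^2$ corresponds to $F(\sqrt5)/F$. Take an elliptic newform of weight two, level $5\cdot59$ and character $\left(\frac5\cdot\right)$, and let $\pi$ be its base change to $F$ twisted by $\beta$. Then $\pi$ has trivial central character and conductor $59\cO_F$, and $\pi^c\simeq\pi\ot\chi\not\simeq\pi$. The prime $59$ splits in $F$, and $\e_{59}=\left(\frac5{59}\right)=1$.

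\section{The local integrals}\label{S:local}

\subsection{The infinite place}

\begin{prop}\label{P:infinite}
We have
\[\|\phi_\infty\|^2=2^{-4}(4\pi)^{-2k_1}(k_1-k_2)!\,(k_1+k_2+1)!=2^{-2k_1-3}\pi^3L_\infty(1).\]
\end{prop}

\begin{proof}
The self-dual measure on $\mathbb H^2=\C^4$ is $16$ times the Lebesgue measure, and $\int_\C e^{-4\pi|z|^2}=1/4$. Put $|w|^2=|w_1|^2+|w_2|^2$. By \eqref{E:phi}, \eqref{E:power} and a rescaling,
\[\|\phi_\infty\|^2=16\cdot4^{-4}(4\pi)^{-2k_1}\,\mathbf E\bigl[\,|z_1w_2-z_2w_1|^{2(k_1-k_2)}|w|^{4k_2}\bigr].\]
Here $\mathbf E$ is the expectation for independent complex Gaussian variables $z_1,z_2,w_1,w_2$ of variance one. For fixed $w$, the variable $z_1w_2-z_2w_1$ is a complex Gaussian of variance $|w|^2$. Averaging over $z$ therefore leaves $(k_1-k_2)!\,|w|^{2(k_1+k_2)}$. Finally, $\mathbf E|w|^{2n}=\int_0^\infty r^{n+1}e^{-r}\,\rmd r=(n+1)!$.
\end{proof}

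\subsection{Finite places: the lattice}
Write $\cO_p=\cO_F\ot\Z_p$. The elements of trace zero in $\cO_F$ form the group $\Z\sqrt{\Delta'}$, where $\Delta'=4^{-r_{F,2}}\Delta_F$. For $p\nmid N^-$ we thus have
\begin{equation}\label{E:lattice}
L_p=\left\{\pMX x{y\sqrt{\Delta'}}{Nz\sqrt{\Delta'}}{x^c}\ \Big|\ x\in\cO_p,\ y,z\in\Z_p\right\}.
\end{equation}

\begin{lm}\label{L:disc}
We have $\prod_p\|\phi_p\|^2=2^{4r_{F,2}}N^{-2}\Delta_F^{-3}$.
\end{lm}

\begin{proof}
The number $\|\phi_p\|^2=\vol(L_p)^2$ is the $p$-adic absolute value of the Gram determinant of $L_p$. On \eqref{E:lattice} the quadratic form is $xx^c-N\Delta'yz$, so this determinant is $\Delta_F(N\Delta')^2$ up to a unit. If $p\mid N^-$, then $L_p$ is the maximal order of $D_{0,p}$, whose determinant is $p^2$ up to a unit.
\end{proof}

Call an element of $R_p$ \emph{primitive} if it does not lie in the Jacobson radical of $R_p$. The next lemma is the key to the finite places.

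\begin{lm}\label{L:index}
Let $a\in R_p$ be primitive with $\nr(a)=p^m$, and let $h$ be its image in $H(\Q_p)$. Then $[L_p:L_p\cap hL_p]=p^m$.
\end{lm}

\begin{proof}
Some component $a_\frakp$ lies outside the radical of $R_\frakp$. If $p\mid N^-$, then $a_\frakp$ is a unit, so $m=0$ and $hL_p=L_p$.

Let $p\nmid N^-$. Then $a_\frakp$ has a unit entry, which is on the diagonal if $p\mid N$. We may multiply $a_\frakp$ on both sides by elements of $R_\frakp$ of determinant one, since these preserve $L_p$. Row and column operations thus reduce us to the case where $a_\frakp$ is $\diag(p^m,1)$ or $\diag(1,p^m)$.

If $p$ is not split, then $h$ acts on \eqref{E:lattice} by $(x,y,z)\mapsto(x,p^{\pm m}y,p^{\mp m}z)$, and the index is $p^m$.

If $p$ is split, write $b=a_{\frakp^c}$. Then $L_p=R_{0,p}$ and $hL_p=a_\frakp R_{0,p}b^{-1}$. An element $x\in R_{0,p}$ lies in $hL_p$ if and only if $xb\in a_\frakp R_{0,p}$. This is a condition on just one row $r$ of $x$. If $\Lambda$ is the lattice of all such rows, the condition is $rb\in p^m\Lambda$, or equivalently $r\in\Lambda b^*$. The sublattice $\Lambda b^*$ has index $p^m$ in $\Lambda$, because $\det b^*=p^m$.
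\end{proof}

\subsection{Finite places: Brandt operators}
Put
\[M_m=\{a\in R_p\mid\nr(a)\in p^m\cO_p^\times\},\qquad T(p^m)=\sum_{a\in M_m/R_p^\times}a.\]
This operator is the product, over $\frakp\mid p$, of the operators $T(\frakp^{m\ord_\frakp p})$. Here $T(\frakp^m)$ is the sum of the cosets $aR_\frakp^\times\subset R_\frakp$ with $\ord_\frakp\nr(a)=m$.

\begin{lm}\label{L:series}
As formal power series in $t$,
\[\sum_{m\geq0}C(p^m)\bff\,t^m=E_p(t)\sum_{m\geq0}T(p^m)\bff\,t^m,\qquad
E_p(t)=\begin{cases}1-t^2&p\nmid N_F,\\1-t&p\mid\Delta_F,\\(1+\e_p)(1-\e_pt)&p\mid N.\end{cases}\]
\end{lm}

\begin{proof}
In the three cases, let $j$ be $p$, a uniformizer of $F_p$, and $\eta_p$ respectively. Then $j$ normalizes $R_p$ and generates its radical. It lies in $M_2$, $M_1$, $M_1$ and acts on $\bff$ by $1$, $1$, $\e_p$ respectively. Let $T^\circ(p^m)$ be the part of $T(p^m)$ coming from primitive elements. The remaining elements of $M_m$ form the set $M_{m-2}j$ in the first case and $M_{m-1}j$ in the others. So $\sum T^\circ(p^m)\bff\,t^m$ is the product of $\sum T(p^m)\bff\,t^m$ with $1-t^2$, $1-t$, $1-\e_pt$ respectively.

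Since $\nr(R_p^\times)=\cO_p^\times$, the group $G'=G(\Q_p)R_p^\times$ consists of all $a$ with $\nr(a)\in p^\Z\cO_p^\times$. The definition of $\cU_p$ gives
\[H(\Q_p)/\cU_p=G'/(G'\cap F_p^\times)R_p^\times.\]
The group on the right is $j^\Z R_p^\times$ if $p\nmid N$, and $j^{2\Z}R_p^\times$ if $p\mid N$. Every element of $G'$ is uniquely a primitive element times a power of $j$. Hence $H(\Q_p)/\cU_p$ is represented by the primitive cosets $aR_p^\times\subset G'$, together with the cosets $a\eta_pR_p^\times$ if $p\mid N$. In each primitive coset we may take $\nr(a)$ to be a power of $p$, and $\eta_p$ preserves $L_p$. By Lemma \ref{L:index}, $C(p^m)\bff$ equals $T^\circ(p^m)\bff$ for $p\nmid N$ and $(1+\e_p)T^\circ(p^m)\bff$ for $p\mid N$.
\end{proof}

\begin{lm}\label{L:eigen}
The form $\bff$ is an eigenvector of $T(\frakp^m)$, with eigenvalue
\[\begin{cases}\lambda(\frakp^m)&\frakp\nmid N,\\
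\mu_\frakp^m&\frakp\mid\frakN,\\
\lambda(\frakp^m)+p\,\e_\frakp\lambda(\frakp^{m-1})&\frakp\mid N,\ \frakp\nmid\frakN,\end{cases}\]
where $\lambda(\frakp^{-1})=0$.
\end{lm}

\begin{proof}
For $\frakp\nmid N$ this is the definition of $\lambda$. For $\frakp\mid N^-$ the only coset is $\eta_\frakp^mR_\frakp^\times$. In the remaining cases $R_\frakp^\times$ is the Iwahori subgroup of $K=\GL_2(\cO_\frakp)$. The matrices whose second row is divisible by $\frakp$ form the set $\eta_\frakp\mathrm M_2(\cO_\frakp)$, which is contained in $R_\frakp$.

Let $\frakp\mid\frakN$. The elements of $\eta_\frakp\mathrm M_2(\cO_\frakp)$ contribute zero, since this set is stable under $K$ on the right and $\pi_\frakp$ has no $K$-fixed vector. The other elements have a unit as lower right entry. Their cosets are represented by $\left(\begin{smallmatrix}p^m&x\\0&1\end{smallmatrix}\right)$ with $x$ modulo $\frakp^m$. They give the $m$-th power of the usual operator $U_\frakp$, whose eigenvalue on the new vector is $\mu_\frakp$.

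Let $\frakp\nmid\frakN$, so that $F_\frakp=\Q_p$, and let $u\in\pi_\frakp$ be spherical. For $b\in\mathrm M_2(\Z_p)$ with $\det b\neq0$, the $p+1$ Iwahori cosets in $bK$ correspond to the lines in $\mathbf F_p^2$. Such a coset lies in $R_\frakp$ exactly when the second row of $b$ annihilates the line. So all $p+1$ cosets lie in $R_\frakp$ if $b\in\eta_\frakp\mathrm M_2(\Z_p)$, and exactly one does otherwise. Therefore
\[T(\frakp^m)u=\lambda(\frakp^m)u+p\,\lambda(\frakp^{m-1})\eta_\frakp u.\]
Since $T(\frakp^m)$ commutes with $\eta_\frakp$, the vector $(1+\e_\frakp\eta_\frakp)u$ has the stated eigenvalue.
\end{proof}

\subsection{Finite places: the value of the integral}

\begin{prop}\label{P:finite}
The form $\bff$ is an eigenvector of every $C(p^m)$. The local integral at $p$ in Theorem \ref{T:Rallis} converges absolutely for $\phi$ and $\wtd\xi$, and
\[\mathcal Z_p=\frac{L_p(1)}{\zeta_p(2)}\cdot\begin{cases}\zeta_p(4)^{-1}&p\nmid N_F,\\
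(1+p^{-1})\,\zeta_p(1)^{-1}&p\mid\Delta_F,\\
(1+\e_p)\,\zeta_p(1)^{-1}&p\mid N.\end{cases}\]
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{L:series} and \ref{L:eigen}.

For the convergence we may assume $p\nmid N^-$, as otherwise $H(\Q_p)$ is compact. The matrix coefficient of $\wtd\xi_p$ at $h\in H(\Q_p)$ is $(h\xi_p,\xi_p)+(h^c\xi_p,\xi_p)$. There are $O(p^{2m})$ cosets in $M_m/R_p^\times$, and a primitive element of $M_m$ has a component with elementary divisors $1$ and $p^m$. The matrix coefficients of an infinite-dimensional irreducible unitary representation of $\PGL_2(F_\frakp)$ decay exponentially. So the terms with $[L_p:L_p\cap hL_p]=p^m$ contribute $O(p^{-\sigma m})$ in absolute value, for some $\sigma>0$.

Define $A_p$ by $\sum_mp^{-2m}T(p^m)\bff=A_p\bff$. Lemma \ref{L:series} says that
\[\mathcal Z_p=E_p(p^{-2})A_p.\]
If $p\nmid N$, then $A_p=L_p(1)/\zeta_p(2)$ by \eqref{E:Asai}, which gives the first two cases. If $p\mid N$ and $\e_p=-1$, then $E_p=0$.

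Finally, let $p\mid N$ and $\e_p=1$, so that $E_p(p^{-2})=2/\zeta_p(2)$. We have $\mu_\frakp\mu_{\frakp^c}=1$, $\mu_\frakp=-1$ and $\e_\frakp\mu_{\frakp^c}=-1$ respectively in the three cases of \eqref{E:badL}. By Lemma \ref{L:eigen}, the corresponding values of $A_p$ are
\[\frac1{1-p^{-2}},\qquad\frac1{1+p^{-2}},\qquad\frac{1-p^{-1}}{1-\mu_{\frakp^c}\lambda(\frakp)p^{-2}+p^{-3}}.\]
By \eqref{E:badL}, each of these equals $L_p(1)/\zeta_p(1)$.
\end{proof}

\end{document}
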